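\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}

\title[Very-well-poised expansions of multiple integrals]{Very-well-poised expansions of Vasilyev-type integrals with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note compares two families of quantities that depend on the same $2k+1$ complex parameters $\ba=(a_0,\dots,a_k)$ and $\bb=(b_1,\dots,b_k)$, where $k\ge2$. The first consists of the integrals
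\[
J_k(\ba,\bb)=\int_{[0,1]^k}\frac{\prod_{j=1}^kx_j^{a_j-1}(1-x_j)^{b_j-a_j-1}}{Q_k(x_1,\dots,x_k)^{a_0}}\,dx_1\cdots dx_k,
\tag{1}
\]
with $Q_0=1$ and $Q_k=1-x_1Q_{k-1}(x_2,\dots,x_k)$. To describe the second, put $a_{k+1}=0$ and
\begin{gather*}
c_j=b_j+a_{j+1}-1\quad(1\le j\le k),\qquad \delta_j=c_{j+1}-c_j\quad(1\le j\le k-1),\\
u(\mu)=\frac{(a_0)_\mu\,\Gamma(a_1+\mu)}{\Gamma(1+c_1-a_0+\mu)\,\Gamma(1+c_1-a_1+\mu)},\\
K_{c,c'}(\mu,\nu)=(c+2\mu)\,\frac{(c-c')_{\mu-\nu}}{(\mu-\nu)!}\,\frac{\Gamma(c+\mu+\nu)}{\Gamma(1+c'+\mu+\nu)}\qquad(0\le\nu\le\mu),
\end{gather*}
where $c\,\Gamma(c)$ is always read as $\Gamma(1+c)$. The series
\[
W_k(\ba,\bb)=\sum_{\mu_1\ge\dots\ge\mu_{k-1}\ge\mu_k=0}u(\mu_1)\prod_{j=1}^{k-1}(-1)^{\mu_j}\frac{\Gamma(a_{j+1}+\mu_j)}{\Gamma(b_j+\mu_j)}\,K_{c_j,c_{j+1}}(\mu_j,\mu_{j+1})
\tag{2}
\]
is very-well-poised in each variable $\mu_j$, with special parameter $c_j$. We sum it in the manner of de la Vall\'ee Poussin: restrict to $\mu_1\le N$, insert the weight $\omega_N(\mu_1)$, where
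\[
\omega_N(\mu)=\frac{N!}{(N-\mu)!\,(1+c_1+N)_\mu},
\]
and let $N\to\infty$.

\begin{theorem}
The integral \textup{(1)} converges absolutely if and only if
\begin{gather}
\Re b_j>\Re a_j>0\qquad\text{for } j=1,\dots,k,\tag{3}\\
\Re a_0<\Re A_j\quad\text{for odd } j\le k,\qquad\text{where } A_j=a_{j+1}+\sum_{i\le j,\ i\text{ odd}}(b_i-a_i).\tag{4}
\end{gather}
On the whole of this domain,
\[
J_k(\ba,\bb)=\Gamma(1+c_1-a_0-a_1)\prod_{j=1}^k\Gamma(b_j-a_j)\cdot W_k(\ba,\bb).
\tag{5}
\]
If the series over $\mu_1$ in \textup{(2)} converges in the ordinary sense, the weights may be omitted.
\end{theorem}

\begin{remark}
The matrix $K_{c,c}$ is the identity. Suppose that
\[
\delta_1=\dots=\delta_{k-2}=0,
\tag{6}
\]
and write $h_0=c_{k-1}$, $h_j=a_{j-1}$ for $1\le j\le k+1$, and $h_{k+2}=1+h_0-b_k$. Then $\Gamma(h_1)\Gamma(h_{k+2})W_k$ collapses to
\[
F_{k+2}(h_0;h_1,\dots,h_{k+2})=\sum_{\mu\ge0}(-1)^{(k+1)\mu}(h_0+2\mu)\prod_{j=0}^{k+2}\frac{\Gamma(h_j+\mu)}{\Gamma(1+h_0-h_j+\mu)},
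\]
and (5) becomes the theorem of Zudilin \cite{Zu}, which has $k+3$ free parameters. Theorem~1 removes the $k-2$ constraints (6) and also the hypothesis that the series converge. Some summation method is needed for the latter: $J_2(2,2,2;3,3)=\zeta(2)-1$, whereas (2) reads $2\sum_{t\ge2}(-1)^t(1-t^{-2})$.
\end{remark}

If $\delta_j$ is a non-negative integer, only terms with $\mu_j-\mu_{j+1}\le\delta_j$ occur in (2). Single series therefore suffice well beyond (6).

\begin{corollary}
Assume \textup{(3)} and \textup{(4)}, and let $\delta_1,\dots,\delta_{k-2}$ be non-negative integers. With $h_0,\dots,h_{k+2}$ as above and $\ell=\sum_{j\le k-2}\lceil j/2\rceil\delta_j$, there are polynomials $p_n$ in the parameters such that
\[
\Gamma(h_1)\Gamma(h_{k+2})\,W_k(\ba,\bb)=\sum_{n=0}^{\ell}p_n\,F_{k+2}(h_0;h_1+n,h_2,\dots,h_{k+2}),
\]
provided that $h_1,h_{k+2}\ne0,-1,-2,\dots$ and the series on the right converge absolutely.
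\end{corollary}

For integer parameters satisfying (6), Zudilin's identity shows that $J_k$ lies in
\[
P_k=\Q+\sum_{2\le m\le k,\ m\equiv k\ (2)}\Q\,\zeta(m).
\]
Theorem~1 lets us find out exactly what happens without (6). An \emph{index} of depth $r\ge0$ is a tuple $\bm=(m_1,\dots,m_r)$ of positive integers, with $m_1\ge2$ if $r\ge1$. Put $Z(\varnothing)=1$ and
\[
Z(\bm)=\sum_{t_1\ge\dots\ge t_r\ge1}2^{\#\{t_1,\dots,t_r\}}\prod_{l=1}^r\frac{(-1)^{(m_l+1)t_l}}{t_l^{m_l}}.
\]
Thus $Z(m)$ is a non-zero rational multiple of $\zeta(m)$, and the classical evaluations of double Euler sums give $Z(2,1)=-\zeta(3)$ and $Z(3,1)=3\zeta(4)$. By Zhao's generalized two-one formula (\cite{Zh}, see also \cite[Theorem~1]{HS}), the numbers $Z(\bm)$ are, up to sign and a relabelling of indices, the multiple zeta-star values. We shall not need that fact.

Say that $\bm$ \emph{fits} a chain $j_1<\dots<j_r$ of positive integers if, with $j_0=-2$,
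\[
j_l-j_{l-1}-m_l\quad\text{is positive and odd for } l=1,\dots,r.
\]
For $\Omega\subset\{1,\dots,k-1\}$, let $V_\Omega$ be the $\Q$-span of all $Z(\bm)$ such that $\bm$ fits a chain in $\Omega$. The empty chain is allowed. By an \emph{integer integral} we mean a convergent integral (1) whose parameters are positive integers.

\begin{theorem}
For every $\Omega\subset\{1,\dots,k-1\}$, the integer integrals $J_k$ with $\delta_j\ge0$ for all $j\notin\Omega$ span over $\Q$ exactly the space $V_\Omega$.
\end{theorem}

So the depths that occur in an integer integral are bounded by the number of descents of the sequence $b_1+a_2,\dots,b_{k-1}+a_k,b_k$. Without a descent the integral is rational, and with a single descent, at position $j$, it lies in $P_{j+1}$. Taken together, the $k$-fold integer integrals span the same space as the $Z(\bm)$ with $m_1+\dots+m_r+r\le k+1$.

The equalities (6) can be relaxed to inequalities without losing the parity phenomenon, and no other values of the differences will do.

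\begin{theorem}
Fix integers $\delta_1,\dots,\delta_{k-2}$, and let $U$ be the $\Q$-span of the integer integrals $J_k$ with these differences. If they are all non-negative, then $U=P_k$. Otherwise $U$ contains $P_k$ and also a zeta value of the opposite parity: $\zeta(3)$ if $k$ is even, and $\zeta(2)$ or $\zeta(4)$ if $k$ is odd.
\end{theorem}

That these extra values lie outside $P_k$ is a standard conjecture, which the theorem does not assume.

The closest earlier work is as follows. Krattenthaler and Rivoal \cite{KR} obtained Zudilin's theorem as a limit of a terminating identity of Andrews, and we borrow their idea of proving a terminating identity first. For general parameters they expand (1) as a $\lceil k/2\rceil$-fold series, which is not well-poised. Zlobin \cite{Zl1,Zl2} expressed such integrals through generalized polylogarithms. Rhin and Viola \cite{RV} found Beukers-type families that are linear forms in $1,\zeta(2),\dots,\zeta(k)$. Salikhov and Frolovichev \cite{SF} refined the results of Zudilin and Zlobin on integrals that are linear forms in odd zeta values. I have not compared their hypotheses with those above, and I claim no priority for the inclusion $U\subset P_k$ when $k$ is odd. For integer exponents, a convergence criterion is in Fischler \cite{F}. To my knowledge, the identity (5), Theorem~2 and the converse part of Theorem~3 are new.

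As for the tools, Lemma~2 is the case $q=1$ of the change of parameter in a Bailey pair (cf.\ \cite{AAB,Br}), and $\cD$ below is Wilson's divided difference, up to sign. The symmetry argument in Lemma~5(a) goes back to Ball and Rivoal \cite{BR}; for multiple series see \cite{CFR}.

Throughout, $y_{k+1}=1$ and $y_j=1-x_jy_{j+1}$, so that $y_1=Q_k$.

\begin{lemma}
The integral \textup{(1)} converges absolutely if and only if \textup{(3)} and \textup{(4)} hold.
\end{lemma}

\begin{proof}
We may take the parameters real. Condition (3) is necessary, because $Q_k>0$ in the interior of each facet of the cube. Assume (3). We claim that $y_j^{-\sigma}$ is integrable against the weight in $x_j,\dots,x_k$ exactly when $\sigma<\kappa_j$, where
\[
\kappa_{k+1}=\infty,\qquad\kappa_k=b_k-a_k,\qquad\kappa_j=b_j-a_j+\min(a_{j+1},\kappa_{j+2}).
\]
This is clear for $j\ge k$. For $j<k$ put $z=x_{j+1}y_{j+2}$. Then $y_j=1-x_j+x_jz$ lies between $\max(1-x_j,z)$ and $1-x_j+z$. So the integral in $x_j$ has exact order $z^{b_j-a_j-\sigma}$ if $\sigma>b_j-a_j$, and is $O(1+|\log z|)$ otherwise. The claim follows by descending induction. Finally, $\kappa_1$ is the least of the numbers $A_j$ in (4).
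\end{proof}

For $\Re c>-1$ define lower triangular matrices, indexed by non-negative integers, by
\[
B_c(\mu,n)=(-1)^{\mu-n}\frac{(c+2\mu)\,\Gamma(c+\mu+n)}{(\mu-n)!\,n!},\qquad
L_c(n,\nu)=\frac{n!}{(n-\nu)!\,\Gamma(1+c+n+\nu)}.
\]

\begin{lemma}
We have $B_cL_{c'}=K_{c,c'}$. In particular, $B_c=L_c^{-1}$ and $K_{c,c'}K_{c',c''}=K_{c,c''}$.
\end{lemma}

\begin{proof}
With $M=\mu-\nu$, the $(\mu,\nu)$ entry of the product is
\[
(-1)^M\frac{(c+2\mu)\,\Gamma(c+\mu+\nu)}{M!\,\Gamma(1+c'+2\nu)}\;{}_2F_1(-M,c+\mu+\nu;1+c'+2\nu;1).
\]
By the Chu--Vandermonde formula, the ${}_2F_1$ equals $(-1)^M(c-c')_M/(1+c'+2\nu)_M$.
\end{proof}

Assume (3). Let $\langle\,\cdot\,\rangle_j$ denote integration against $\prod_{i\ge j}x_i^{a_i-1}(1-x_i)^{b_i-a_i-1}dx_i/\Gamma(b_i-a_i)$, and put
\[
\beta_j(n)=\frac{\langle(1-y_j)^n\rangle_j}{\Gamma(a_j+n)}=\frac{\langle y_{j+1}^n\rangle_{j+1}}{\Gamma(b_j+n)}.
\tag{7}
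\]
The second equality is the beta integral in $x_j$. Write (2) as $\sum_\mu u(\mu)\alpha(\mu)$, where $\alpha(\mu)$ is the finite inner sum with $\mu_1=\mu$.

\begin{lemma}
We have $\beta_1=L_{c_1}\alpha$.
\end{lemma}

\begin{proof}
Put $\alpha_j=B_{c_j}\beta_j$. Since $\beta_k(n)=L_{c_k}(n,0)$, we have $\alpha_k=(1,0,0,\dots)$. Next,
\[
\sum_nB_c(\mu,n)\frac{y^n}{\Gamma(b+n)}=(-1)^\mu\frac{(c+2\mu)\,\Gamma(c+\mu)}{\mu!\,\Gamma(b)}\;{}_2F_1(-\mu,c+\mu;b;y).
\]
For $a+b=1+c$, the reflection formula for Jacobi polynomials reads
\[
(b)_\mu\,{}_2F_1(-\mu,c+\mu;b;y)=(-1)^\mu(a)_\mu\,{}_2F_1(-\mu,c+\mu;a;1-y).
\]
Take $(a,b,c,y)=(a_{j+1},b_j,c_j,y_{j+1})$ and apply $\langle\,\cdot\,\rangle_{j+1}$. By (7),
\[
\alpha_j(\mu)=(-1)^\mu\frac{\Gamma(a_{j+1}+\mu)}{\Gamma(b_j+\mu)}\,(B_{c_j}\beta_{j+1})(\mu)\qquad(j<k).
\]
By Lemma~2, $B_{c_j}\beta_{j+1}=K_{c_j,c_{j+1}}\alpha_{j+1}$. Hence $\alpha_1=\alpha$.
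\end{proof}

\begin{proof}[Proof of Theorem 1]
Put $c=c_1$ and $e=1+c-a_0-a_1=A_1-a_0$, so that $\Re e>0$. By Lemma~3,
\[
t_n:=\frac{(a_0)_n}{n!}\langle(1-y_1)^n\rangle_1=\sum_{\mu\le n}\frac{(a_0)_n\,\Gamma(a_1+n)}{(n-\mu)!\,\Gamma(1+c+n+\mu)}\,\alpha(\mu).
\]
Multiply by $\Gamma(e+N-n)/(N-n)!$ and sum over $n\le N$. With $M=N-\mu$, the sum over $n$ is evaluated by the Pfaff--Saalsch\"utz formula \cite[Section~2.2]{B},
\[
{}_3F_2\biggl(\begin{matrix}a_0+\mu,\ a_1+\mu,\ -M\\1+c+2\mu,\ 1-e-M\end{matrix}\biggm|1\biggr)=\frac{(1+c-a_0+\mu)_M(1+c-a_1+\mu)_M}{(1+c+2\mu)_M\,(e)_M}.
\]
This gives the terminating identity
\[
\sum_{n=0}^N\frac{\Gamma(e+N-n)}{(N-n)!}\,t_n
=\frac{\Gamma(1+c-a_0+N)\,\Gamma(1+c-a_1+N)}{N!\,\Gamma(1+c+N)}\,\Gamma(e)\sum_{\mu=0}^N\omega_N(\mu)u(\mu)\alpha(\mu).
\tag{8}
\]
The quotient on the right is asymptotic to $N^{e-1}$.

Choose $\sigma$ with $\max(0,\Re a_0)<\sigma<\min_j\Re A_j$. Let $v_n$ be the integral of $(1-y_1)^n$ against the absolute value of the weight. By Lemma~1, $\sum n^{\sigma-1}v_n<\infty$. As $v_n$ decreases, $n^\sigma v_n\to0$. Hence $t_n=o(1/n)$, and $\sum t_n$ converges absolutely to $J_k/\prod_j\Gamma(b_j-a_j)$.

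Divide (8) by $N^{e-1}$. The coefficient of $t_n$ then tends to $1$ for fixed $n$, and it is $O\bigl(((N-n+1)/N)^{\Re e-1}\bigr)$ uniformly. So the terms with $n\le N/2$ tend to $\sum t_n$ by dominated convergence, and the others contribute $o(1/N)\cdot O(N)$. This proves (5).

Finally, $\omega_N(\mu)\to1$ for each $\mu$, and
\[
\omega_N(\mu)-\omega_N(\mu+1)=\omega_N(\mu)\,\frac{1+c+2\mu}{1+c+N+\mu},\qquad\omega_N(N+1)=0.
\]
In absolute value this difference is at most a constant times the same expression with $\Re c$ in place of $c$, and those expressions sum to $1$. The weights therefore have uniformly bounded variation, so they do not change the sum of a convergent series.
\end{proof}

We now carry out the summations of (2) in the opposite order. Define
\begin{gather*}
\cD f(s)=\frac{f(s-\frac12)-f(s+\frac12)}{2s},\qquad
\cS f(s)=\frac{f(s-\frac12)+f(s+\frac12)}2,\\
\cD^{-1}f(s)=\sum_{t\in s+\frac12+\Z_{\ge0}}2t\,f(t).
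\end{gather*}
Regard a row vector attached to the parameter $c$ as a function of $s=\mu+c/2$. Then right multiplication by $K_{c,c+1}$ is $\cD$, and right multiplication by $K_{c,c-1}$ is $\cD^{-1}$.

By Lemma~2, $K_{c_j,c_{j+1}}$ is a product of such matrices when $\delta_j\in\Z$. All factors of (2) other than $u$ grow polynomially and do not depend on $a_0$, while $u(\mu)=O(\mu^{2\Re(a_0-A_1)})$. So if $\Re a_0$ is sufficiently negative, the series converges absolutely even after these factorizations, and it may be summed in any order.

\begin{proof}[Proof of the Corollary]
By analytic continuation in $a_0$, we may take $\Re a_0$ very negative. Consider functions of the form
\[
(-1)^{j\mu}P(s)\prod_{i=0}^{j+1}\frac{\Gamma(a_i+\mu)}{\Gamma(1+c-a_i+\mu)},\qquad s=\mu+\frac c2,
\]
with $P$ an even polynomial. The operator $\cD$ preserves this form. It replaces $c$ by $c+1$ and $P$ by
\[
\frac1{2s}\Bigl(P(s-\tfrac12)\prod_i(z_i+s)-P(s+\tfrac12)\prod_i(z_i-s)\Bigr),\qquad z_i=\frac{c+1}2-a_i.
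\]
The degree in $s^2$ goes up by at most $\lceil j/2\rceil$. After summing over $\mu_1,\dots,\mu_{k-2}$ we are left with the series $F_{k+2}/(\Gamma(h_1)\Gamma(h_{k+2}))$, with an extra polynomial factor of degree at most $\ell$ in $(\mu+h_0/2)^2$. Expand this factor in the basis $(h_1+\mu)_n(1+h_0-h_1-n+\mu)_n$. The $n$th basis element shifts $h_1$ to $h_1+n$.
\end{proof}

From now on $s$ runs over $\Lambda=\Z$ or $\Lambda=\Z+\frac12$; the operators $\cD^{\pm1}$ and $\cS$ interchange the two. Put $\eps(s)=(-1)^{\lfloor s\rfloor}$. For an integer $w$, odd if $\Lambda=\Z$ and even otherwise, let
\[
\rho_w(s)=\eps(s)\,\frac{\Gamma(s+\frac{1-w}2)}{\Gamma(s+\frac{1+w}2)}.
\]
For $w\ge0$ this equals $\eps(s)\prod_{t\in\Lambda,\,|t|<w/2}(s-t)^{-1}$, and $\rho_{-w}=1/\rho_w$. Let $\cE_j$ be the space of functions $f$ such that $\eps^jf$ has, as $s\to+\infty$, an asymptotic expansion in descending integer powers of $s$ with rational coefficients.

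Given an integer integral, set $c_{-1}=c_0=c_1$, $\delta_{-1}=\delta_0=0$ and
\[
w_j=1+c_j-2a_{j+1},\qquad g_{-1}=\rho_{w_{-1}},\qquad g_j=\rho_{w_j}\cdot\cD^{\delta_{j-1}}g_{j-1}\quad(0\le j\le k-1).
\tag{9}
\]
The function $g_j$ is defined on $c_j/2+\Z_{\ge0}$.

\begin{lemma}
The sums that occur in passing from $g_j$ to $\cD^{\delta_j}g_j$ converge absolutely for even $j$, and in Abel's sense for odd $j$. All the functions met in this passage lie in $\cE_j$. Moreover, $J_k$ is a non-zero rational multiple of $(\cD^{\delta_{k-1}}g_{k-1})(c_k/2)$.
\end{lemma}

\begin{proof}
At $s=\mu+c_j/2$ we have $\rho_{w_j}(s)=\pm(-1)^\mu\Gamma(a_{j+1}+\mu)/\Gamma(1+c_j-a_{j+1}+\mu)$, with a sign independent of $\mu$. In particular $g_0=\Gamma(a_0)u$. Replace $g_0$ by $u$ and let $a_0$ vary in the half-plane (4). For very negative $\Re a_0$, the rearrangement above gives
\[
W_k=\pm(\cD^{\delta_{k-1}}g_{k-1})(c_k/2).
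\tag{10}
\]

Say that $f$ has type $(j,\gamma)$ if $\eps^jf\sim\kappa_0s^\gamma+\kappa_1s^{\gamma-1}+\cdots$ locally uniformly in $a_0$, with $f$ and the $\kappa_n$ holomorphic in $a_0$. By Stirling's formula, $u$ has type $(0,2a_0-2A_1)$. Multiplication by $\rho_w$ changes the type $(j,\gamma)$ to $(j+1,\gamma-w)$. The operator $\cD^{\pm1}$ changes it to $(j,\gamma\mp1)$ for odd $j$. For even $j$ it changes it to $(j,\gamma\mp2)$, provided in the case of $\cD^{-1}$ that $\Re\gamma+2<0$. For $\cD^{-1}$ these statements follow by subtracting finitely many terms of the expansion and applying the Boole or the Euler--Maclaurin formula to each.

Now $w_j+\delta_j+w_{j+1}+2\delta_{j+1}=2(A_{j+2}-A_j)$ for odd $j$ with $1\le j\le k-2$. So for even $j$ the exponent of $\cD^{\delta_j}g_j$ is $2(a_0-A_{j+1})$. Its real part is negative by (4), and hence the proviso is met at every step. Both sides of (10) are therefore holomorphic in the half-plane (4), and (10) holds throughout it. For a positive integer $a_0$ all the expansions have rational coefficients. It remains to apply (5).
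\end{proof}

In the next lemmas, functions that agree for large $s$ are identified. Direct computation gives
\begin{gather}
\cD(fg)=\cD f\cdot\cS g+\cS f\cdot\cD g,\qquad \cS(fg)=\cS f\cdot\cS g+s^2\,\cD f\cdot\cD g,\tag{11}\\
\cD\cS=(\cS-\tfrac12\cD)\cD,\qquad \cS^2=1+(s^2\cD-\tfrac12\cS)\cD,\tag{12}\\
\rho_w(s\pm\tfrac12)=\eta\,(\tfrac w2\mp s)\,\rho_{w+1}(s),\tag{13}
\end{gather}
where the sign $\eta$ depends only on $\Lambda$.

For $i\ge0$ let $\cR_i=\bigcup_w\Q[s^2]\rho_w^i$. Its elements are the products of $\eps^i$ with those rational functions over $\Q$ that have parity $(-1)^{iw}$ and whose poles lie in $\Lambda$ and have order at most $i$. We have $\cR_i\cR_{i'}\subset\cR_{i+i'}$ and $\cR_i\subset\cR_{i+2}$. By (13), $\cD$ and $\cS$ map $\cR_i$ to $\cR_i$. Let $\cR_i^N$ consist of the elements of degree at most $-N$. The $\rho_w$ form a basis of $\cR_1$, and those with $w\ge N$ form a basis of $\cR_1^N$.

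For $m\ge1$ define $\theta_m\in\cR_{m+1}$ to be $(\eps/s)^{m+1}$ on $\Z$, and to be the image of this function under $\cS-\frac12\cD$ on $\Z+\frac12$.

\begin{lemma}
Let $i\ge1$.

\textup{(a)} The space $\cR_i$ is spanned by $\cD\cR_i$ and the $\theta_m$ with $i-m$ positive and odd.

\textup{(b)} For any $n,N\ge0$ there is an $N'$ such that $\cR_{i+1}^{N'}$ lies in the span of $\cR_1^N\cdot\cD^n\cR_i^N$.

\textup{(c)} If $m\ge2$, then for any $N$ there is an $R\in\cR_{m+1}$ with $\theta_m-\cD R\in\cR_{m+1}^N$.
\end{lemma}

\begin{proof}
(a) For $R\in\cR_i$, let $r_{t,m}$ be the coefficient of $(s-t)^{-m}$ in the partial fraction expansion of $2s\,\eps^iR$. Put $\lambda_m(R)=\sum_{t\in\Lambda}\eps(t)^ir_{t,m}$ for $1\le m\le i$. The parity of $R$ gives
\[
\eps(-t)^ir_{-t,m}=(-1)^{i+m+1}\eps(t)^ir_{t,m},
\]
so $\lambda_m=0$ unless $i-m$ is odd. If $i-n$ is positive and odd, then $\lambda_m(\theta_n)$ equals $2$ for $m=n$ and $0$ otherwise. Subtracting multiples of the $\theta_n$, we may assume that all $\lambda_m(R)$ vanish.

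Call $f(s-\frac12)-f(s+\frac12)$ a difference if $\eps^if$ is rational, with poles of order at most $i$ that lie in $\Lambda+\frac12$. The product of $\eps^i$ with a polynomial is a difference, and $\eps^i(s-t)^{-m}$ is congruent to its integer translates modulo differences. Hence $2sR$ is a difference, that is, $R=\cD f$. Keeping only the even or the odd part of $\eps^if$, as the parity of $R$ requires, we get $f\in\cR_i$.

(b) We first show, by induction on $n$, that the $\Q[s^2]$-module $I$ generated by $\cD^n\cR_i^N$ equals $\cR_i$. For $n=0$ this is clear. Let $n\ge1$. By (11), the $f\in\cR_i$ with $\cD f,\cS f\in I$ form a $\Q[s^2]$-module. This module contains $\cD^{n-1}\cR_i^{N+2}$, because (11) and (12) give
\[
\cD^n(s^2R)=(s^2+\tfrac{n^2}4)\,\cD^nR-n\,\cS\cD^{n-1}R.
\]
By the inductive hypothesis it is all of $\cR_i$. Take $f=\rho_w^i$ with $w>0$. By (13), $I$ contains the products of $\rho_{w+1}^i$ with the two even polynomials
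\[
\frac{(\frac w2+s)^i-(\frac w2-s)^i}{s}\qquad\text{and}\qquad(\tfrac w2+s)^i+(\tfrac w2-s)^i.
\]
They are coprime, so $\rho_{w+1}^i\in I$ and $I=\cR_i$.

Fix a non-zero $R_0\in\cD^n\cR_i^N$. Every $f\in\cR_{i+1}$ is now a finite sum $\sum_l\sigma_lR_l$ with $\sigma_l\in\cR_1$ and $R_l\in\cD^n\cR_i^N$. Write $R_l/R_0=p_l/q_l$ with $p_l,q_l\in\Q[s^2]$. Since $\cR_1$ has elements of every degree of the relevant parity, we can choose $\tau_l\in\cR_1$ so that $\sigma_l-q_l\tau_l$ has degree as negative as we like. Then
\[
f=\sum_l(\sigma_l-q_l\tau_l)R_l+\Bigl(\sum_lp_l\tau_l\Bigr)R_0.
\]
If $\deg f\le\deg R_0-N$, this equation forces the last coefficient into $\cR_1^N$ as well.

(c) For even $m$, the operator $\cD$ lowers every degree in $\cR_{m+1}$ by exactly $1$. For odd $m$ it lowers every non-zero degree by exactly $2$, and $\deg\theta_m\le-4$. In both cases the leading terms can be cancelled one after another.
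\end{proof}

For an index $\bm$ of depth $r\ge1$, write $\bm'=(m_1,\dots,m_{r-1})$. Put $T_\varnothing=1$. Recursively, let $G=\theta_{m_r}T_{\bm'}$ on the positive integers, and define $T_\bm=\cD^{-1}G$ on the positive half-integers and $T_\bm=\cS\cD^{-1}G$ on the positive integers. By induction the sums converge absolutely, $T_\bm=O(1/s)$, $T_\bm\in\cE_{m_1+\dots+m_r+r}$, and $T_\bm(\frac12)=Z(\bm)$. Also by induction,
\[
T_\bm(s)\in Z(\bm)+\sum_{0\le l<r}\Q\,Z(m_1,\dots,m_l).
\tag{14}
\]
By (12),
\[
\begin{aligned}
\cD T_\bm&=G,&\cS T_\bm&=T_\bm&&\text{on }\Z,\\
\cD T_\bm&=(\cS-\tfrac12\cD)G,\quad&\cS T_\bm&=T_\bm+(s^2\cD-\tfrac12\cS)G\quad&&\text{on }\Z+\tfrac12.
\end{aligned}
\tag{15}
\]

Fix $\Omega$. A \emph{term} of level $j\ge-1$ and depth $q$ is a product $RT_\bm$, where $\bm$ fits a chain $j_1<\dots<j_q\le j$ in $\Omega$ and $R\in\cR_{j-j_q}$ (recall that $j_0=-2$). Call the term \emph{open} if $j_q<j$ and \emph{closed} if $j_q=j$. Terms of level $j$ lie in $\cE_j$, and multiplication by $\cR_1$ turns them into open terms of level $j+1$.

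Let $M_j^q$ be the span of the open terms of level $j$ and depth at most $q$; it is zero for $q<0$. Let $\widehat M_j^q$ be spanned by $M_j^q$ and the closed terms of level $j$ and depth at most $q+1$.

\begin{lemma}
\textup{(a)} A term $RT_\bm$ of level $j$ and depth $q$ satisfies
\[
\cD(RT_\bm)\equiv(\cD R)T_\bm,\qquad\cS(RT_\bm)\equiv(\cS R)T_\bm\pmod{M_j^{q-1}}.
\]
If $q\ge1$, then also $\cD T_\bm\equiv\theta_{m_q}T_{\bm'}\pmod{M_{j_q}^{q-2}}$.

\textup{(b)} If $j\in\Omega$, $q\ge0$, $f\in\cE_j$ and $\cD f\in\widehat M_j^q$, then $f\in\widehat M_j^q$.
\end{lemma}

\begin{proof}
(a) We use induction on $q$, the case $q=0$ being trivial. The function $G$ in (15) is an open term of level $j_q$ and depth $q-1$. The inductive hypothesis and (15) give the last congruence, and they show that $\cD T_\bm$ and $\cS T_\bm-T_\bm$ lie in $M_{j_q}^{q-1}$. Now apply (11).

(b) Let $RT_\bm$ be an open term of depth $p\le q$. Write $R=\cD R'+\sum_n\lambda_n\theta_n$ by Lemma~5(a). Each $(\bm,n)$ that occurs is an index fitting the chain extended by $j$, unless $p=0$ and $n=1$. Apart from this exception, (a) gives
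\[
RT_\bm\equiv\cD\Bigl(R'T_\bm+\sum_n\lambda_nT_{(\bm,n)}\Bigr)\pmod{M_j^{p-1}}.
\]
By induction on $p$, we get $M_j^q\subset\cD\widehat M_j^q+\Q\theta_1$, where $\theta_1$ is needed only for even $j$. A closed term has its coefficient in $\Q[s^2]=\cD\,\Q[s^2]$, so by (a) the same inclusion holds for $\widehat M_j^q$.

Thus $\cD(f-f')=\lambda\theta_1$ for some $f'\in\widehat M_j^q$, with $\lambda=0$ if $j$ is odd. If $j$ is even, the expansion of $2s\,\cD(f-f')$ has no term in $1/s$, whereas $2s\,\theta_1\sim2/s$; so again $\lambda=0$. Hence $f-f'$ is a constant belonging to $\cE_j$. It is zero for odd $j$ and rational for even $j$, so it lies in $\cR_{j+2}=M_j^0$.
\end{proof}

For $\delta\in\Z^{k-1}$, let $U(\delta)$ be the $\Q$-span of the integer integrals with differences $\delta_1,\dots,\delta_{k-1}$.

\begin{lemma}
Let $r\ge0$, let $j_1<\dots<j_r$ be the $r$ largest positions $j$ with $\delta_j<0$, and let $\bm$ fit this chain. For each $l$ with $m_l=1$, suppose that $-\delta_{j_l}$ is sufficiently large in terms of $\delta_1,\dots,\delta_{j_l-1}$. Then $Z(\bm)$ lies in the span of $U(\delta)$ and of the $Z(\mathbf n)$ with $\mathbf n$ fitting a proper subchain.
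\end{lemma}

\begin{proof}
We use terms relative to $\Omega=\{j_1,\dots,j_r\}$. Take $c_1$ even; this fixes the parities of all the $c_j$. Consider integers $w_j\equiv1+c_j\pmod2$ with
\[
w_{-1}>2\sum_j|\delta_j|,\qquad w_j>|\delta_{j-1}|\quad(0\le j\le k-1).
\]
For all large even $c_1$, the numbers $a_{j+1}=(1+c_j-w_j)/2$ $(-1\le j<k)$ and $b_j=1+c_j-a_{j+1}$ $(1\le j\le k)$ are the parameters of an integer integral. Indeed, $2(b_j-a_j)=w_{j-1}+w_j+\delta_{j-1}>0$ for $j<k$, the difference $b_k-a_k$ tends to infinity with $c_1$, and
\[
A_j-a_0\ge1+c_j-a_j-a_0=c_j-\frac{c_{j-1}+c_1}2+\frac{w_{j-1}+w_{-1}}2>0.
\]

Let $\cG_j$ be the span of the functions $g_j$ of (9), over all such choices of the $w$'s. For large $s$ these functions do not depend on $c_1$. Letting $c_1$ vary in Lemma~4, we see that every element of $\cD^{\delta_{k-1}}\cG_{k-1}$ takes values in $U(\delta)$ at all large $s$. Note that $\cG_{j+1}$ is the span of $\cR_1^{|\delta_j|+1}\cdot\cD^{\delta_j}\cG_j$.

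For $-1\le j\le k-1$, let $l$ be the number of chain elements smaller than $j$, and put $T=T_{(m_1,\dots,m_l)}$. We prove by induction on $j$ that
\[
\cR_{j-j_l}^{N_j}\,T\subset\cG_j+M_j^{l-1}
\tag{16}
\]
for some $N_j\ge1$, which for $l\ge1$ depends only on $\delta_1,\dots,\delta_{j-1}$. This is clear for $j=-1$. Assume it for $j$.

Suppose first that $j$ is not in the chain. Then, with $n=\max(\delta_j,0)$,
\[
(\cD^n\cR_{j-j_l}^{N_j})\,T\subset\cD^{\delta_j}\cG_j+M_j^{l-1}.
\tag{17}
\]
For $\delta_j\ge0$ this follows from Lemma~6(a). If $\delta_j<0$, then $l=0$ by the choice of the chain, and (17) holds because $R=\cD^{\delta_j}(\cD^{-\delta_j}R)$ for $R$ of negative degree. Lemma~5(b) now gives (16) for $j+1$.

Suppose next that $j=j_{l+1}$. Put $d=-\delta_j$ and $T^+=T_{(m_1,\dots,m_{l+1})}$. There is an $R\in\cR_{j-j_l}$ such that
\[
X=\cD^{d-1}(\theta_{m_{l+1}}-\cD R)\in\cR_{j-j_l}^{N_j}.
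\]
For $m_{l+1}\ge2$ this follows from Lemma~5(c). For $m_{l+1}=1$ we have $l\ge1$, so the hypothesis allows us to assume $d\ge N_j$, and $R=0$ works. By Lemma~6(a), $\cD^d(T^+-RT)\equiv XT\pmod{M_j^{l-1}}$. By (16) there is thus a $g\in\cG_j$ such that
\[
f=\cD^{-d}g-T^++RT\in\cE_j\qquad\text{satisfies}\qquad\cD^df\in M_j^{l-1}.
\]
If $l\ge1$, then $f\in\widehat M_j^{l-1}$, by $d$ applications of Lemma~6(b). If $l=0$, then $f$ is a polynomial in $s^2$ lying in $\cE_j$, so $f\in\cR_{j+2}$. In both cases
\[
\cD^{\delta_j}g=T^++\text{terms of level $j$ and depth at most $l$}.
\tag{18}
\]
Multiplying by $\rho_w$ with $w>d$ gives (16) for $j+1$, with $N_{j+1}=d+1$.

At $j=k-1$, either (17) or (18) yields an element of $\cD^{\delta_{k-1}}\cG_{k-1}$ of the form $RT_\bm$ plus terms of depth less than $r$, with $R\ne0$. Evaluate it at a large $s$ and use (14).
\end{proof}

\begin{proof}[Proof of Theorem 2]
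Consider an integer integral with $\delta_j\ge0$ for $j\notin\Omega$. The function $\cD^{\delta_{k-1}}g_{k-1}$ is obtained from $\rho_{w_{-1}}$ by steps of three kinds: multiplication by some $\rho_w$, application of $\cD$, and application of $\cD^{-1}$ at a level $j\in\Omega$. By Lemmas~4 and~6, every function met on the way is a sum of terms. By (14), its values at large $s$ lie in $V_\Omega$.

In fact all its values lie in $V_\Omega$. Steps of the first two kinds clearly preserve this property. For the third kind, descend from large $s$ by means of
\[
\cD^{-1}f(s-\tfrac12)=\cD^{-1}f(s+\tfrac12)+2s\,f(s).
\]
Lemma~4 now shows that $J_k\in V_\Omega$.

Conversely, let $\bm$ fit a chain $j_1<\dots<j_r$ in $\Omega$. Put $\delta_j=0$ off the chain, and choose $\delta_{j_1},\dots,\delta_{j_r}$ in turn to be sufficiently negative. Lemma~7 and induction on $r$ show that $Z(\bm)$ lies in the span of the integrals.
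\end{proof}

\begin{proof}[Proof of Theorem 3]
The space $U$ is the sum of the $U(\delta)$ over all $\delta_{k-1}\in\Z$. Take $\delta_{k-1}<0$ and apply Lemma~7, first to the empty chain and then to the chain $\{k-1\}$. This gives $P_k=V_{\{k-1\}}\subset U$. If $\delta_1,\dots,\delta_{k-2}\ge0$, Theorem~2 gives the reverse inclusion.

Otherwise let $j\le k-2$ be the largest position with $\delta_j<0$. Taking $\delta_{k-1}=0$ in Lemma~7, we get $V_{\{j\}}\subset U$. Choose $m\in\{2,3\}$ with $m\not\equiv j\pmod2$. Then $\zeta(m)\in V_{\{j\}}$, which settles the case $j\equiv k\pmod 2$.

If $j\not\equiv k\pmod2$, then $m\equiv k\pmod2$ and $(m,1)$ fits the chain $j<k-1$. Take $\delta_{k-1}$ sufficiently negative. The proper subchains contribute only $V_{\{j\}}+V_{\{k-1\}}\subset U$, so Lemma~7 gives $Z(m,1)\in U$. This number is $-\zeta(3)$ for even $k$ and $3\zeta(4)$ for odd $k$.
\end{proof}

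Zlobin \cite{Zl1} and Fischler \cite{F} transformed (1) into integrals of Sorokin's type, whose denominators are products of powers of $1-x_1x_2\cdots x_i$. Theorems~1--3 therefore carry over to the integrals obtained in this way, again without the constraints (6). Two questions are not treated here: the denominators of the linear forms in Theorem~2, and the exact space $U(\delta)$ for a single vector $\delta$ with several negative entries.

\end{document}
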